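\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{xspace,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\UT}{\textsc{Unbalanced Triangle}\xspace}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Faster Kernelization for Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that turns an instance $(G,k)$ of \FVS with $m$ edges into an equivalent instance of size $O(k^2)$ and parameter at most $k$ in $O(k^{0.686}m)$ time.
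The previous bound, due to Iwata, is $O(k^4m)$.
We also reach the exact size of Iwata's kernel, $2k^2+k$ vertices and $4k^2$ edges, in $O(k^{1/2+\epsilon}m)+k^{O(1)}$ time, and in $O(m)+2^{O(\sqrt k)}$ time.

Our main tool is a load-balancing process that replaces the matching and path-packing computations of earlier kernels.
Its conclusions hold for every minimum feedback vertex set.
It can therefore be run at all relevant vertices at once, by matrix multiplication.

We also identify the obstacle to a polynomial kernel in $O(m)$ time.
Consider kernels that can translate a solution of the input into a solution of the output.
If injective one-way functions exist, the best exponent of $k$ in front of $m$ for such kernels equals the exponent of an unbalanced triangle detection problem.
\end{abstract}

\section{Introduction}

\subsection{Running Time of Kernels}
A \emph{kernel} is a polynomial-time algorithm that replaces an instance with parameter $k$ by an equivalent instance whose size is bounded by a function of $k$.
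It is a \emph{polynomial kernel} if this function is a polynomial.
After a kernel has been applied, the remaining work depends on $k$ alone.
On large inputs, the kernel is therefore the bottleneck.

Iwata~\cite{Iwata} pointed out that a fast polynomial kernel speeds up every other algorithm for the same problem, including every smaller kernel, because it can be run first.
Following the usual convention, he calls a kernel \emph{linear-time} if it takes $k^{O(1)}m$ time on inputs of size $m$.
The factor $k^{O(1)}$ is then paid for each edge of the input by every algorithm that uses the kernel.
This paper asks how small that factor can be.

\subsection{Our Contribution}
In \FVS, we are given an undirected graph $G$ and an integer $k$, and we ask whether at most $k$ vertices meet all cycles of $G$.
Kernels of size $O(k^{11})$, $O(k^3)$, and $O(k^2)$ were obtained by Burrage et al.~\cite{Burrage}, Bodlaender and van Dijk~\cite{BvD}, and Thomass\'e~\cite{Thomasse}, respectively.
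Dell and van Melkebeek~\cite{DvM} ruled out size $O(k^{2-\epsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, although a recent preprint~\cite{Subquadratic} shows that the number of vertices can be subquadratic.
Iwata~\cite{Iwata} gave a kernel with $2k^2+k$ vertices and $4k^2$ edges that runs in $O(k^4m)$ time.
To our knowledge, this running time has not been improved.

We obtain the following deterministic kernels, none of which increases the parameter.
Here $\omega$ is the exponent of matrix multiplication, and $\epsilon>0$ is an arbitrary constant on which the hidden constants may depend.

\begin{center}
\begin{tabular}{llll}
\hline
 & Running time & Vertices & Edges\\
\hline
Iwata~\cite{Iwata} & $O(k^4m)$ & $2k^2+k$ & $4k^2$\\
Theorem~\ref{thm:main} & $O(k^{(\omega-1)/2+\epsilon}m)$ & $O(k^2)$ & $O(k^2)$\\
Theorem~\ref{thm:main} & $O(k^{(\omega-1)/2+\epsilon}m+k^5)$ & $2k^2+k$ & $4k^2$\\
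Theorem~\ref{thm:large} & $O(k^{1/2+\epsilon}m)+k^{O(1)}$ & $2k^2+k$ & $4k^2$\\
Theorem~\ref{thm:large} & $O(m)+2^{O(\sqrt k)}$ & $2k^2+k$ & $4k^2$\\
\hline
\end{tabular}
\end{center}

With $\omega<2.3714$~\cite{ADVXXZ}, the first new bound is $O(k^{0.686}m)$.
With the recently announced $\omega\leq 9/4$~\cite{Omega}, it is $O(k^{5/8+\epsilon}m)$.
Without fast matrix multiplication, we get $O(km)$ up to a factor polylogarithmic in $k$.
An input with $m\leq k^2$ needs no reduction, so the term $k^5$ is always $O(k^3m)$.
We do not improve the size of the kernel, but any smaller kernel can be applied to our output at an additive cost of $k^{O(1)}$.

Combined with the algorithms of Iwata and Kobayashi~\cite{IK} and Li and Nederlof~\cite{LN}, the last row solves \FVS in deterministic time $O(m)+3.46^kk^{O(1)}$ and in randomized time $O(m)+2.7^kk^{O(1)}$.
Bounds of the form $O(m)+f(k)$ are called \emph{truly linear}~\cite{TLFPT}, and Courcelle's theorem is now known in this form~\cite{KLS}.
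Our result shows that, for \FVS, such a bound costs nothing in the base of the exponential.

The reduction of Thomass\'e picks a vertex $s$, finds a set $K$ such that \emph{some} minimum feedback vertex set contains $s$ or all of $K$, joins $s$ to $K$ by double edges, and deletes the edges at $s$ that have become redundant.
Iwata's reduction has the same form.
Both treat one vertex at a time, and each application may inspect the whole graph.
We keep this form but find $K$ by load balancing.
The resulting statement holds for \emph{every} minimum feedback vertex set, so the reductions at different vertices cannot conflict.
Moreover, load balancing only needs matrix-vector products, and those for different vertices can be combined into one matrix product.

The balancing rule is a version of the proportional allocation algorithm of Agrawal, Zadimoghaddam, and Mirrokni~\cite{AZM}.
We analyze it through the growth of level sets, as is done for locally balanced orientations~\cite{SW}.

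\subsection{Relation to Triangle Detection}\label{sec:relation}
The ideal result would be a polynomial kernel in $O(m)$ time.
The following problem stands in the way.
In \UT, we are given a simple graph $H$ on $\{1,\dots,p\}$ and a list of nonempty subsets of $\{1,\dots,p\}$ of total size $b$.
We ask whether some set contains both ends of an edge of $H$.
Let $\tau$ be the infimum of all $\gamma\geq0$ for which this problem has a bounded-error algorithm with running time $O(p^\gamma b)+p^{O(1)}$.
Standard methods give $\tau\leq 1/2$.

The \emph{vertex-unbalanced triangle detection (VUTD) hypothesis} of Bringmann and Carmeli~\cite{BC} states that, for every constant $\alpha\in(0,1]$, triangles cannot be detected in $O(N^{1+\alpha})$ time in tripartite graphs with parts of sizes $\Theta(N^\alpha)$, $\Theta(N^\alpha)$, and $N$.
We take it to include randomized algorithms.

We show that $\tau$ is exactly the best exponent of $k$ in front of $m$, and that a deterministic $O(m)$-time polynomial kernel would refute the VUTD hypothesis (Theorem~\ref{thm:equivalence}).
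These lower bounds assume injective one-way functions.
They apply to \emph{witness-retrievable} kernels, a class that contains the kernels of Thomass\'e and Iwata as well as ours.
The notion, and the idea of attacking it with one-way functions, come from Harnik and Naor~\cite{HN}, who used them to bound size.
Time lower bounds for kernels of problems in P were given by Fluschnik, Mertzios, and Nichterlein~\cite{FMN}.

We leave open the value of $\tau$, and whether the lower bound extends to all kernels.
The recent triangle algorithm of Alman and Vassilevska Williams~\cite{AVW} concerns the opposite imbalance, with two large parts and one small part.
We do not know whether it can be used to lower $\tau$.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and describes a linear-time preparation of the instance.
Section~\ref{sec:balance} presents the load-balancing kernel, and Section~\ref{sec:fast} implements it by matrix multiplication.
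Section~\ref{sec:linear} handles inputs much larger than $k$ and proves the bounds in the table.
Section~\ref{sec:lower} proves the equivalence with triangle detection.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}
Graphs may have loops and parallel edges.
The input graph has $n$ vertices and $m$ edges.
We assume that it has no isolated vertices, so $n\leq 2m$, and that $1\leq k\leq m$.
We write $d(v)$ for the degree of $v$ and $\fvs(G)$ for the minimum size of a feedback vertex set.
A \emph{solution} of $(G,k)$ is a feedback vertex set of size at most $k$.
The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components.

A \emph{direct reduction} either correctly reports that $(G,k)$ has no solution, or outputs an equivalent instance $(G',k')$ with $V(G')\subseteq V(G)$ and $k'\leq k$.
In the second case, there must be a set $R\subseteq V(G)\setminus V(G')$ of size $k-k'$ such that $S'\cup R$ solves $(G,k)$ whenever $S'$ solves $(G',k')$.
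Direct reductions compose, and all our kernels are direct reductions.
To \emph{force} a vertex means to delete it, put it in $R$, and decrease the parameter by one.
If the parameter becomes negative, we report NO.

We use a word RAM with words of logarithmic length.
Two $p\times p$ integer matrices can be multiplied with $O(p^{\omega+\epsilon})$ arithmetic operations.
Lotti and Romani~\cite{LR} proved that for every $\epsilon>0$ there is an integer $c$ such that a $p\times p^c$ matrix and a $p^c\times p$ matrix can be multiplied with $O(p^{c+1+\epsilon})$ operations.
Both algorithms apply a fixed bilinear identity recursively.
On entries of $t$ bits, their intermediate values thus have $O(t+\log p)$ bits.

\subsection{Basic Reductions}
We call the following three standard rules the \emph{basic reductions}.
They are direct, and they can be applied exhaustively in linear time.
\begin{enumerate}
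\item Force a vertex with a loop.
\item Delete a vertex of degree at most one.
\item Replace a loopless vertex of degree two, and its two edges, by an edge between their other ends.
\end{enumerate}

\begin{lemma}\label{lem:size}
Suppose that a graph has a feedback vertex set incident to at most $e$ edges.
After the basic reductions, it has at most $2e$ vertices and $3e$ edges.
\end{lemma}
\begin{proof}
The cycle rank is at most $e$, and no rule increases it.
If the result has $n'$ vertices and $m'$ edges, then $m'-n'\leq e$.
Also $2m'\geq 3n'$, since all degrees are at least three.
\end{proof}

We use Iwata's kernel as a final step.
The following bound is for its simple version, and is derived at the beginning of Section~5 of~\cite{Iwata}.

\begin{lemma}[Iwata~\cite{Iwata}]\label{lem:iwata}
There is an $O(km^2)$-time direct reduction whose output has at most $2k^2+k$ vertices and $4k^2$ edges.
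\end{lemma}

\subsection{Preparing the Instance}
We start from an approximate solution.
The next lemma is a weaker form of a result of Bar-Yehuda et al.~\cite{BGNR}.
We include a proof because we need strictly linear time.

\begin{lemma}\label{lem:approx}
Given a loopless graph $G$, we can find a feedback vertex set $X$ with $|X|\leq 6\,\fvs(G)$ in linear time.
\end{lemma}
\begin{proof}
We grow a subgraph $Z$ and a set $X\subseteq V(Z)$, both initially empty, by a sequence of depth-first searches.
An edge is \emph{free} if it has not been traversed and has no end in $X$.
Each search starts at a vertex of $Z$ with a free edge if there is one, and at an unvisited vertex otherwise.
When neither exists, we are done.
A search uses only free edges, and it \emph{stops} as soon as it traverses an edge to a previously visited vertex $w$.
We then add this edge and the current search path to $Z$, and we add $w$ and the start vertex to $X$.
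With one pointer per adjacency list and a queue of the vertices of $Z$, this takes linear time.

At the end no edge is free.
Each edge of $G-X$ was therefore traversed towards an unvisited vertex, so $G-X$ is a forest.

A vertex from which a search has backtracked has no free edge.
Thus $w$ lies on the current path or in $Z$.
A new component of $Z$ is started only when the old ones have no incident free edges, so a stop never joins two components.
Hence $Z$ has cycle rank $t$ after $t$ stops, and $|X|\leq 2t$.
In $Z$, vertices outside $X$ have degree two, and vertices of $X$ have degree at most four.
Deleting a vertex thus lowers the cycle rank of $Z$ by at most three, which gives $\fvs(G)\geq t/3$.
\end{proof}

\begin{lemma}\label{lem:prepare}
There is an $O(m)$-time direct reduction from $(G,k)$ to an instance $(G_0,k_0)$, where $G_0$ is a loopless subgraph of $G$ with edge multiplicities at most two.
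It also computes:
\begin{enumerate}
\item a set $X$ with $|X|\leq 6k$ such that $F=G_0-X$ is a forest;
\item for each $s\in X$, a set $C_s\subseteq V(F)$ with $|C_s|\leq\min\{k,d(s)\}$ such that each component of $F-C_s$ has at most one edge to $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Force the vertices with loops, and cut multiplicities down to two by bucket sorting.
Compute $X$ by Lemma~\ref{lem:approx}, and report NO if $|X|>6k$.
Root each tree of $F$.

For $s\in X$, process $F$ from the leaves upwards.
If the remaining part of the subtree of $v$ has at least two edges to $s$, put $v$ in $C_s$ and cut this part off.
Each component of $F-C_s$ has at most one edge to $s$, because its top vertex was not chosen.
The parts cut off are disjoint and connected, so they give $|C_s|$ cycles that pairwise meet only in $s$.
In particular, $|C_s|\leq d(s)$.
If $|C_s|>k$, then $s$ lies in every solution and we force it.
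This does not change $F$.

It remains to compute $C_s$ in $O(1+d(s))$ time.
One traversal of $F$ lists, for all $s$, the ends $v_1,v_2,\dots$ in $F$ of the edges at $s$, in preorder and with repetitions.
Each child passes at most one edge to its parent, so a chosen vertex is the lowest common ancestor of two entries of this list.
It is then also the lowest common ancestor of two consecutive entries.
We may therefore run the process on the compressed forest formed by the $v_i$ and the lowest common ancestors of consecutive entries in the same tree.
This forest is built by one scan with a stack, using constant-time lowest common ancestor queries after a single linear-time preprocessing of $F$~\cite{HT}.
\end{proof}

We keep $F$ rooted from now on.
The letters $m$ and $k$ still refer to the instance before this preparation.

\section{Quadratic-size Kernel by Load Balancing}\label{sec:balance}

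In this section, we define the kernel and prove its correctness and size bound.

Fix $s\in X$.
We call the vertices of $H_s=(X\setminus\{s\})\cup C_s$ \emph{heads}, and note that $|H_s|\leq 7k$.
Let $\cT_s$ be the set of components of $F-C_s$ adjacent to $s$.
Each tree $T\in\cT_s$ has exactly one edge to $s$, and all other edges leaving it end at heads.
Let $B_s(T,h)$ be the number of edges between $T$ and the head $h$.

Each head $h$ has a \emph{level} $\ell(h)$, which is initially zero.
Let $W(T)$ be the least power of two that is at least $\max\{1,\sum_h B_s(T,h)2^{\ell(h)}\}$.
The tree $T$ \emph{sends} the amount
\[
B_s(T,h)\,2^{\ell(h)}/W(T)
\]
to $h$.
The \emph{load} of $h$ is the total amount that it receives.
Every tree sends at most $1$ in total, and a tree adjacent to a head sends more than $1/2$.

In one \emph{round}, all heads of load less than $8$ simultaneously raise their levels by one.
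Put $L=\lceil\log_2(4m)\rceil$ and perform $L^2$ rounds.
Then define
\[
K_s=\{h\in H_s\mid \ell(h)<L\},\qquad
\cR_s=\{T\in\cT_s\mid T\text{ has no neighbor in }H_s\setminus K_s\}.
\]
The processes for different $s$ have separate levels, and all of them run on the same graph $G_0$.

\begin{lemma}\label{lem:load}
After the last round, each head of positive level has load less than $16$, and each head of level less than $L^2$ has load at least $4$.
\end{lemma}
\begin{proof}
In a round, each $W(T)$ stays the same or doubles.
The load of a raised head is therefore multiplied by a factor in $[1,2]$, and that of any other head by a factor in $[1/2,1]$.
After the last round in which $h$ is raised, its load is less than $16$, and it never increases again.
After the last round in which $h$ is not raised, its load is at least $4$, and it never decreases again.
\end{proof}

The upper bound on the loads shows that few trees lie outside $\cR_s$.

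\begin{lemma}\label{lem:few}
We have $|\cT_s\setminus\cR_s|\leq 64|H_s|$.
\end{lemma}
\begin{proof}
A tree $T\in\cT_s\setminus\cR_s$ has $W(T)\geq 2^L\geq 4m$.
It thus sends at most $1/4$ to the heads of level zero, and more than $1/4$ to the heads of positive level.
By Lemma~\ref{lem:load}, the latter receive at most $16|H_s|$ in total.
\end{proof}

The lower bound on the loads shows that $K_s$ is forced once $s$ is kept.

\begin{lemma}\label{lem:persist}
Every minimum feedback vertex set of $G_0$ contains $s$ or all of $K_s$.
\end{lemma}
\begin{proof}
Let $S$ be a minimum feedback vertex set with $s\notin S$.
For $i\geq1$, let $A_i$ be the set of heads outside $S$ of level less than $iL$.
Let $\cJ_i$ be the set of trees in $\cT_s$ all of whose adjacent heads have level less than $iL$.
We must show that $A_1=\emptyset$.

First, at most $|A_i|$ trees of $\cJ_i$ meet $S$.
To see this, form $S'$ from $S$ by removing all vertices of these trees and adding $A_i$.
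In $G_0-S'$, each tree of $\cJ_i$ is attached to the rest by a single edge, so no cycle meets it.
Every other cycle of $G_0$ is still hit by $S'$.
Thus $S'$ is a feedback vertex set, and the claim follows from $|S'|\geq|S|$.

Now let $1\leq i\leq L$ and $h\in A_i$.
By Lemma~\ref{lem:load}, the load of $h$ is at least $4$.
A tree $T\notin\cJ_{i+1}$ has $W(T)\geq 2^{(i+1)L}$, so all such trees together send at most $m2^{-L}\leq 1/4$ to $h$.
Hence $A_i$ receives at least $3|A_i|$ from $\cJ_{i+1}$.
It follows that at least $3|A_i|$ trees of $\cJ_{i+1}$ are adjacent to $A_i$.

Each $h\in A_i$ is adjacent to at most one tree of $\cT_s$ disjoint from $S$, because two such trees would form a cycle with $h$ and $s$.
Therefore at least $2|A_i|$ trees of $\cJ_{i+1}$ meet $S$, and the first claim gives $|A_{i+1}|\geq 2|A_i|$.
If $A_1\neq\emptyset$, we obtain $|A_{L+1}|\geq 2^L\geq 4m>n$, which is impossible.
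\end{proof}

Algorithm~\ref{alg:kernel} applies the resulting reduction at all vertices of $X$ together.

\begin{algorithm}[t]
\caption{Kernelization by load balancing}\label{alg:kernel}
\begin{algorithmic}[1]
\Procedure{Kernelize}{$G,k$}
\State Compute $(G_0,k_0)$, $X$, and the sets $C_s$ by Lemma~\ref{lem:prepare}
\State Run $L^2$ rounds on $G_0$ for each $s\in X$, obtaining $K_s$ and $\cR_s$
\State $G_1\gets G_0$
\For{$s\in X$}
\State Remove from $G_1$ the edge of $G_0$ between $s$ and $T$, for each $T\in\cR_s$
\State Add to $G_1$ two new edges between $s$ and $h$, for each $h\in K_s$
\EndFor
\State Apply the basic reductions to $(G_1,k_0)$ and \Return the result
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:kernel} is a direct reduction, and its output has $O(k^2)$ vertices and edges.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:persist}, a minimum feedback vertex set of $G_0$ contains an end of every new edge.
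It is thus a feedback vertex set of $G_1$.

Conversely, let $S$ be any feedback vertex set of $G_1$.
A cycle of $G_0-S$ would use a removed edge, say between $s$ and $T\in\cR_s$.
Then $s\notin S$, and the new double edges imply $K_s\subseteq S$.
All other edges of $G_0$ leaving $T$ end in $K_s$, so the cycle cannot both enter and leave $T$.
Hence $S$ is a feedback vertex set of $G_0$.

Every new edge has an end in $X$, so $X$ is a feedback vertex set of $G_1$.
Each $s\in X$ has at most $2|H_s|$ old edges to heads and creates at most $2|H_s|$ new edges.
By Lemma~\ref{lem:few}, it keeps at most $64|H_s|$ edges to trees.
Thus $O(k^2)$ edges of $G_1$ are incident to $X$, and Lemma~\ref{lem:size} applies.
\end{proof}

\section{Efficient Computation of the Loads}\label{sec:fast}

The matrices $B_s$ can have $\Omega(km)$ nonzero entries in total, so we cannot afford to write them down.
This section shows how to avoid doing so.

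\begin{theorem}\label{thm:fast}
For $m\geq k^2$ and every $\epsilon>0$, Algorithm~\ref{alg:kernel} can be implemented in $O(k^{(\omega-1)/2+\epsilon}m\log^{O(1)}m)$ time.
\end{theorem}

We express all $B_s$ through one common dense matrix.
To simplify notation, we give $B_s$ an additional column for $s$ itself, which counts the edge from each tree to $s$.
We regard vectors indexed by $X$ as vectors indexed by $X\cup C_s$ by adding zeros.

\begin{lemma}\label{lem:factor}
Let $1\leq D\leq m$ be an integer.
In $O(m\log m+mD+km/D)$ time, we can compute an integer matrix $P$ with $O(m/D)$ rows and with columns indexed by $X$, and integer matrices $U_s$ and $V_s$, such that
\[
B_s=U_sP+V_s\qquad\text{for every }s\in X.
\]
The matrices $U_s$ and $V_s$ have $O(mD)$ nonzero entries in total, and all entries have $O(\log m)$ bits.
\end{lemma}
\begin{proof}
An edge between $T\in\cT_s$ and $c\in C_s$ joins either $c$ or the top vertex of $T$ to its parent.
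The columns of $B_s$ indexed by $C_s$ therefore have at most $|C_s|+|\cT_s|\leq 2d(s)$ nonzero entries.
We put these entries in $V_s$.

For the other columns, list the edges between $X$ and $F$ in the preorder of their ends in $F$.
Let $\pi_j\in\mathbb{Z}^X$ count how often each vertex of $X$ occurs among the first $j$ edges.
The edges that end in the subtree of a given vertex are consecutive, so they are counted by a difference of two vectors $\pi_j$.
A tree $T\in\cT_s$ is the subtree of its top vertex, minus the subtrees of those $c\in C_s$ whose parents lie in $T$.
Each $c$ is subtracted for at most one $T$.
Thus the rows of $B_s$, restricted to $X$, are signed sums of vectors $\pi_j$ with $O(d(s))$ terms in total.

To find these terms and the entries for $C_s$, we need the top vertex of the component of $F-C_s$ containing $v$, for each $v\in V(F)\setminus C_s$ that is a neighbor of $s$ or the parent of a vertex of $C_s$.
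If $v$ has no ancestor in $C_s$, this is the root of its tree.
Otherwise, it is the child, in the direction of $v$, of the lowest such ancestor.
We sort these vertices and $C_s$ in preorder, find the ancestors by a scan with a stack, and find the children by binary search.
This takes $O(d(s)\log m)$ time.

Let $P$ have the rows $\pi_0,\pi_D,\pi_{2D},\dots$.
It can be computed in $O(m+km/D)$ time.
Each $\pi_j$ is a row of $P$ plus fewer than $D$ unit vectors.
For every term of the signed sums, we record the row in $U_s$ and the unit vectors in $V_s$.
The bounds follow from $\sum_{s\in X}d(s)\leq 2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $w_s(h)=2^{\ell(h)}$ for the heads $h$, and let $w_s(s)=0$.
The vector $B_sw_s$ determines all $W(T)$.
The numbers $y_s(T)=2^{L^2+L}/W(T)$ are integers, and the load of $h$ is $2^{-L^2-L}w_s(h)(B_s^{\top}y_s)(h)$.
One round thus amounts to computing, for all $s\in X$,
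\[
B_sw_s=U_s(Pw_s)+V_sw_s
\qquad\text{and then}\qquad
B_s^{\top}y_s=P^{\top}(U_s^{\top}y_s)+V_s^{\top}y_s .
\]
The products involving $U_s$ and $V_s$ take $O(mD)$ operations in total.
The vectors $Pw_s$ are the columns of one matrix product, and so are the vectors $P^{\top}(U_s^{\top}y_s)$.
Each of these two products has one dimension $O(m/D)$ and two dimensions at most $6k$.
For $D\leq k$ we have $m/D\geq k$, so each splits into $O(m/(Dk))$ products of $6k\times 6k$ matrices.
A round therefore takes
\[
O(mD+k^{\omega-1+\epsilon}m/D)
\]
operations on integers of $O(L^2)$ bits.
We choose $D=\lceil k^{(\omega-1)/2}\rceil$ and perform the $L^2=O(\log^2 m)$ rounds.
One more multiplication, by the indicator vectors of the sets $H_s\setminus K_s$, identifies all $\cR_s$.
The remaining steps take $O(m+k^2)$ time.
\end{proof}

\section{Linear-time Quadratic-size Kernels}\label{sec:linear}

In this section, we remove the factor $\log^{O(1)}m$ and obtain better bounds when $m$ is much larger than $k$.
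We first give two algorithms for \UT.
One uses the degree threshold method of Alon, Yuster, and Zwick~\cite{AYZ}, and the other uses table lookup.

\begin{lemma}\label{lem:triangle}
\UT can be solved deterministically in $O(p^{1/2+\epsilon}b)+p^{O(1)}$ time for every $\epsilon>0$, and in $O(b)+2^{O(\sqrt p)}$ time.
\end{lemma}
\begin{proof}
Testing all pairs inside the sets of size at most $\sqrt p$ takes $O(\sqrt p\,b)$ time.
There are at most $b/\sqrt p$ other sets.
Split them into groups of $p^c$, with $c$ as in the theorem of Lotti and Romani.
If $A$ is the $p\times p^c$ incidence matrix of a group, then $AA^{\top}$ shows which pairs lie in one of its sets.
These products take $O((b/p^{c+1/2}+1)p^{c+1+\epsilon})$ time, which proves the first bound.

For $1\leq r\leq\lceil\sqrt p\,\rceil$, an \emph{$r$-chunk} is a set of at most $r$ elements inside an interval of $l=\lceil p/r\rceil$ consecutive elements.
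Since $lr\leq 2p$, the number of $r$-chunks is at most
\[
p\sum_{i\leq r}\binom li\leq p\sum_i\binom li\binom ri\leq p\sum_i\frac{(lr)^i}{(i!)^2}\leq p\,e^{2\sqrt{lr}}=2^{O(\sqrt p)}.
\]
Store all chunks in a trie.
For each two chunks, possibly equal, tabulate whether their union contains an edge of $H$.
This takes $2^{O(\sqrt p)}$ time.
(If the table would be larger than $b$, we test all pairs directly instead, so addresses always fit in $O(1)$ words.)

Sort all input sets together by bucket sorting.
For a set $Q$, put $r=\lceil\sqrt{|Q|}\,\rceil$.
Cut $\{1,\dots,p\}$ into at most $r$ intervals of length at most $\lceil p/r\rceil$, and split the part of $Q$ in each interval into as few runs of at most $r$ elements as possible.
This gives at most $r+|Q|/r\leq 2r$ chunks.
We locate them in the trie in $O(|Q|)$ time and look up all their pairs in $O(r^2)=O(|Q|)$ time.
\end{proof}

Next, we turn any such algorithm into a kernel.
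We use the known fact that a solution must contain one of any two vertices joined by $k+2$ internally disjoint paths~\cite{BvD}.
We find the relevant pairs by repeated detection, as in the reduction from Boolean matrix multiplication to triangle detection~\cite{VWW}.

\begin{lemma}\label{lem:marking}
Suppose that \UT can be solved deterministically in $O(p^\gamma b+g(p))$ time, where $0\leq\gamma\leq1$ and $g(p)$ is $p^c$ or $2^{c\lceil\sqrt p\,\rceil}$ for an integer constant $c\geq4$.
Put $\beta=g(6k)$.
Then there is a direct reduction that runs in $O(k^\gamma m+k^4\beta)$ time and outputs a graph with $O(k^3\beta)$ vertices and edges.
\end{lemma}
\begin{proof}
We may assume that $m>\beta$, and we note that $\beta\geq(6k)^2$.
Apply Lemma~\ref{lem:prepare} and let $C=\bigcup_{s\in X}C_s$, so $|C|\leq 6k^2$.
Call the components of $F-C$ \emph{pieces}.
A piece $T$ has at most one edge to each vertex of $X\cup C$.
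Let $Q_T$ be its set of neighbors in $X$.
We mark pieces in three steps.

First, mark the at most $|C|$ pieces that contain the parent of a vertex of $C$.
Any other piece has at most one neighbor in $C$, namely the parent of its top vertex.

Second, for each $v\in C$ and $s\in X$, consider the pieces adjacent to $s$ whose top vertex is a child of $v$.
Mark the first $k+2$ of them, or all of them if there are fewer.
We handle one $v$ at a time with an array of counters indexed by $X$, resetting only the counters that were used.
This takes $O(m)$ time and marks $O(k^4)$ pieces.

Third, divide the pieces with $Q_T\neq\emptyset$ into batches such that $\sum_T|Q_T|$ lies between $\beta$ and $\beta+6k$ in each batch, except that the last batch may be smaller.
For each pair of vertices of $X$, count the pieces marked in this step that are adjacent to both.
Let $H$ be the graph of the pairs whose count is less than $k+2$, padded with isolated vertices to $p=6k$ vertices.
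For each batch in turn, test whether one of its sets $Q_T$ contains an edge of the current graph $H$.
If so, mark the whole batch and update the counts and $H$ in $O(k\beta)$ time.
Each such event increases a count that was less than $k+2$, so there are at most $(k+2)\binom p2=O(k^3)$ of them.
There are $O(m/\beta)$ tests, and each takes $O(k^\gamma\beta)$ time.

Let $G_1$ be obtained from $G_0$ by deleting the unmarked pieces.
Clearly $\fvs(G_1)\leq\fvs(G_0)$.
Let $S$ be a solution of $(G_1,k_0)$, and let $u$ and $v$ be distinct neighbors of an unmarked piece.
By construction, $k+2$ marked pieces are adjacent to both $u$ and $v$.
Two of them avoid $S$, so $S$ contains $u$ or $v$.
Thus at most one edge of $G_0-S$ leaves each unmarked piece, and $S$ is a solution of $(G_0,k_0)$.

In $G_1$, the set $X$ has $O(k^3)$ edges to $X\cup C$, $O(k^5)$ edges to pieces marked in the first two steps, and $O(k^3\beta)$ edges to pieces marked in the third step.
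We finish with the basic reductions and Lemma~\ref{lem:size}.
\end{proof}

We can now prove the bounds stated in the introduction.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, there is a deterministic algorithm that, given an instance $(G,k)$ of \FVS with $m$ edges, computes an equivalent instance $(G',k')$ with $k'\leq k$ and $O(k^2)$ vertices and edges in $O(k^{(\omega-1)/2+\epsilon}m)$ time.
In additional $O(k^5)$ time, the output can be reduced to at most $2k^2+k$ vertices and $4k^2$ edges.
\end{theorem}
\begin{proof}
We may assume that $\epsilon\leq1/2$.
Whenever the current graph has at most $k^2$ edges, we return it.
By Lemmas~\ref{lem:triangle} and~\ref{lem:marking}, we can reduce the instance to size $k^{O(1)}$ in $O(k^{1/2+\epsilon}m)+k^{O(1)}$ time.
Running Algorithm~\ref{alg:kernel} on the result gives total time $O(k^{1/2+\epsilon}m+k^c)$ for a constant $c$.
Since $\omega\geq2$, this is within the claimed bound if $m\geq k^c$.

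If $m<k^c$, we run Algorithm~\ref{alg:kernel} on the input itself.
Then $\log m=O(\log k)$, and Theorem~\ref{thm:fast} with $\epsilon/2$ gives the claimed time.
In both cases, correctness and size follow from Lemma~\ref{lem:correct}.
The last statement follows from Lemma~\ref{lem:iwata}.
\end{proof}

Testing all pairs solves \UT in $O(pb+p^2)$ time.
With this algorithm, ordinary matrix multiplication, and $D=k$, the same proof gives $O(km\log^{O(1)}(2k))$ time.

\begin{theorem}\label{thm:large}
An equivalent instance with $k'\leq k$, at most $2k^2+k$ vertices, and at most $4k^2$ edges can be computed deterministically in $O(k^{1/2+\epsilon}m)+k^{O(1)}$ time for every $\epsilon>0$, and in $O(m)+2^{O(\sqrt k)}$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:marking} with either algorithm of Lemma~\ref{lem:triangle}, and then apply Lemma~\ref{lem:iwata}.
\end{proof}

The second algorithm also runs in polynomial time, because it builds the table only when $m>\beta$.

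\section{Equivalence with Unbalanced Triangle Detection}\label{sec:lower}

In this section, we prove a converse of Lemma~\ref{lem:marking}.
The following definition is adapted from Harnik and Naor~\cite{HN}.

\begin{definition}
A polynomial kernel for \FVS is \emph{witness-retrievable} if it also outputs a hint of $k^{O(1)}$ words, and there is a $k^{O(1)}$-time \emph{retrieval algorithm} with the following property.
If $(G,k)$ has exactly one solution $S$, then the retrieval algorithm, given $S$, the output instance, and the hint, returns a solution of the output instance.
For a randomized kernel, we require that equivalence and this property hold with probability at least $2/3$.
\end{definition}

Such a kernel may introduce new vertices and increase the parameter.
A direct reduction with output of polynomial size is witness-retrievable: every solution $S'$ of its output satisfies $S'\cup R=S$, so $S\cap V(G')$ is one.

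Let $\kappa$ be the infimum of all $\gamma\geq0$ for which \FVS has a possibly randomized witness-retrievable polynomial kernel with running time $O(k^\gamma m)+k^{O(1)}$.
Recall the exponent $\tau$ from Section~\ref{sec:relation}.

\begin{theorem}\label{thm:equivalence}
We have $\kappa\leq\tau\leq1/2$.
If there is an injective one-way function secure against polynomial-size circuits, then the following hold.
\begin{enumerate}
\item $\kappa=\tau$.
\item Under the VUTD hypothesis, no deterministic witness-retrievable polynomial kernel for \FVS runs in $O(m)+k^{O(1)}$ time.
\end{enumerate}
\end{theorem}

A kernel only has to preserve one solution.
We construct an instance with one solution for each pair that lies in no input set, and we hide from the kernel whether such a solution is the only one.
The kernel then has to preserve each of them.

We use the one-way function only through the standard commitment scheme~\cite[Section~4.4.1]{Goldreich}.
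For each $\sigma$, it provides an injective function $\Com$ on $\{0,1\}\times\{0,1\}^\sigma$, computable in $\sigma^{O(1)}$ time.
For uniformly random $r$, circuits of size $\sigma^{O(1)}$ distinguish $\Com(0,r)$ from $\Com(1,r)$ only with \emph{negligible} advantage, that is, advantage eventually smaller than every inverse polynomial in $\sigma$.

\begin{lemma}\label{lem:gadget}
Let $Q_1,\dots,Q_t\subseteq\{1,\dots,p\}$ be nonempty sets of total size $b$, and let $z_i=\Com(a_i,r_i)$ for $1\leq i\leq p$.
From the sets and the strings $z_i$ alone, we can construct in $O(b)+p\sigma^{O(1)}$ time an instance $(G,k)$ with $k\leq p\sigma^{O(1)}$ and the following property.
For each pair $\{i,j\}$ with $a_i=a_j=1$, there is a set $S_{ij}$, computable in $p\sigma^{O(1)}$ time from $i$, $j$, $r_i$, $r_j$, and $z_1,\dots,z_p$.
The solutions of $(G,k)$ are exactly those sets $S_{ij}$ for which no $Q_u$ contains both $i$ and $j$.
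\end{lemma}
\begin{proof}
Build a circuit of fan-in two and size $p\sigma^{O(1)}$ with inputs $y_i\in\{0,1\}$ and $x_i\in\{0,1\}^\sigma$ for $1\leq i\leq p$.
It accepts if exactly two $y_i$ are $1$, $\Com(1,x_i)=z_i$ for these two indices, and $x_i=0^\sigma$ for all others.
Since $\Com$ is injective, the accepting computations correspond bijectively to the pairs $\{i,j\}$ with $a_i=a_j=1$.

We use the standard conflict graph of this circuit.
For each wire, create a group of two vertices, one for each value.
For each gate, create a group with one vertex for each consistent assignment to its input and output wires.
At the output gate, keep only the assignments with output $1$.
Join two vertices by a double edge if they assign different values to the same wire.
Each group is a clique, and the independent sets meeting all groups correspond bijectively to the accepting computations.

Let $k$ be the number of these vertices minus the number of groups.
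Let $S_{ij}$ be the complement, among these vertices, of the independent set for $\{i,j\}$.
Finally, for each $Q_u$, add two vertices, and join each of them by single edges to the vertices ``$y_i=1$'' with $i\in Q_u$.

A solution covers all double edges, so it omits at most one vertex of each group.
This uses the whole budget, and hence every solution is some $S_{ij}$.
If some $Q_u$ contains $i$ and $j$, its two vertices lie on a $4$-cycle of $G-S_{ij}$.
Otherwise, every added vertex has degree at most one in $G-S_{ij}$, and $G-S_{ij}$ is a forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Lemma~\ref{lem:triangle} gives $\tau\leq1/2$.
For $\kappa\leq\tau$, we use a bounded-error algorithm in Lemma~\ref{lem:marking}.
Repeat each test $O(\log p)$ times to reduce its error to $1/(100p^3)$, and verify positive answers by checking all pairs.
False positives then cost $O(\beta)$ expected time per batch.
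Until the first false negative, fewer than $p^3$ tests have a positive true answer.
A false negative thus occurs with probability at most $1/100$.
Stopping at a constant multiple of the expected running time gives the required kernel.

Now suppose that we have a witness-retrievable polynomial kernel with running time $O(k^\gamma m)+k^{O(1)}$, and consider an instance of \UT.
We may assume that $p$ exceeds a large constant.
Fix $0<\epsilon\leq1$.
Put $\sigma=\lceil p^\delta\rceil$, with $\delta>0$ so small that the terms $p\sigma^{O(1)}$ in Lemma~\ref{lem:gadget} are $O(p^{1+\epsilon})$.
Split the sets into batches of total size between $p^c$ and $p^c+p$, except that the last batch may be smaller.
The constant $c$ is chosen below.

For a batch, perform the following experiment.
Choose $r_1,\dots,r_p$ independently and uniformly, put $z_i=\Com(1,r_i)$, and run the kernel once on the instance of Lemma~\ref{lem:gadget}.
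For each edge $ij$ of $H$, run the retrieval algorithm on $S_{ij}$, stopping at its time bound.
We say that $ij$ \emph{passes} if the result is a solution of the output instance.
The experiment takes $O(k^\gamma p^c)+p^{O(1)}$ time, where the last exponent does not depend on $c$.
We choose $c$ large enough that the first term dominates.

Fix an edge $ij$, and modify the experiment by setting $z_l=\Com(0,r_l)$ for all $l\notin\{i,j\}$.
If no set of the batch contains $i$ and $j$, then $S_{ij}$ is now the only solution, and $ij$ passes with probability at least $2/3$.
Otherwise there is no solution, and $ij$ passes with probability at most $1/3$.
For a deterministic kernel, these probabilities are $1$ and $0$.

Whether $ij$ passes is computed from $r_i$, $r_j$, and $z_1,\dots,z_p$, without the other $r_l$.
With the batch hardwired, this computation is a randomized circuit of size $p^{O(1)}=\sigma^{O(1)}$.
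Changing the strings $z_l$ one at a time shows that the passing probabilities in the two experiments differ negligibly.
The bound is uniform over all batches and edges, since the worst choice for each $\sigma$ could be hardwired.

Hence $O(\log p)$ repetitions of the original experiment, with a majority vote for each edge, determine which edges of $H$ lie in a set of the batch, with error probability at most $1/p$.
For a deterministic kernel, one run suffices.
If some edge is reported to lie in a set, we check the batch directly in $O(p^{c+1})$ time, and answer YES if this finds such an edge.
We answer NO if no batch leads to YES.
False reports cost $O(p^c)$ expected time per batch.
The answer can be wrong only if the first batch containing an edge is misclassified.

After stopping at a constant multiple of the expected time, we have a bounded-error algorithm with running time
\[
O(p^{(1+\epsilon)\gamma}\,b\log p)+p^{O(1)}.
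\]
As $\epsilon$ is arbitrary, $\tau\leq\gamma$, which proves the first item.

For a deterministic kernel with $\gamma=0$, the running time is $O(b)+p^{O(1)}$.
Given a tripartite graph as in the VUTD hypothesis, let $H$ be the graph on the two small parts, and let the sets be the nonempty neighborhoods of the vertices in the large part.
Then $p=\Theta(N^\alpha)$ and $b=O(N^{1+\alpha})$.
For sufficiently small $\alpha$, we detect triangles in $O(N^{1+\alpha})$ time, which proves the second item.
\end{proof}

\end{document}
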